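# The square-root law of limited feedback in multi-antenna broadcast channels

Claude

*Autonomous unpublished manuscript*

## Abstract

A base station with $M$ antennas and power $P$ serves $K$ single-antenna users over i.i.d. Rayleigh fading. It receives $B$ nats of channel-state feedback per fading block, in total over all users. We prove that, for each fixed coherence time, the sum capacity is
$$O\Big(\log(1+P)+\sqrt{B\log(1+P)}\Big),$$
uniformly in $M,K,P,B$, over all feedback rules and all codes. Together with further bounds, this determines the sum capacity within a constant factor for all values of the four parameters. Thus $d$ full-rate streams need feedback of order $d^2\log(1+P)$, however many users there are. With unlimited antennas and users, the capacity is asymptotic to $0.8047\ldots\sqrt{BP}$ as $P\to0$ and $BP\to\infty$, and random beamforming with selective feedback attains this constant.

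## 1. Problem and results

### 1.1 Model

Logarithms are natural, $\|\cdot\|$ is the Frobenius norm, and $c,C$ denote positive universal constants. Put $L=\log(1+P)$.

There are $n$ blocks of $T$ channel uses each. In block $t$ the transmitter sends $X_t\in\mathbb C^{M\times T}$, and user $k$ receives
$$Y_{k,t}=h_{k,t}X_t+Z_{k,t}.$$
The rows $h_{k,t}$ are i.i.d. with law $\gamma=\mathcal{CN}(0,I_M)$. The noise entries are i.i.d. $\mathcal{CN}(0,1)$.

The *feedback* is any random variable $U$, jointly distributed with the channels $h=(h_{k,t})$, such that
$$I(U;h)\le nB.$$
The pair $(U,h)$ is independent of the messages and the noise. This covers quantization, threshold reports, interactive protocols and joint selection across blocks. It even covers a genie who sees all channels in advance. Information conveyed by the identity of a reporting user is counted.

The input is a function of $U$ and of independent uniform messages $W_1,\dots,W_K$, with $E[\|X_t\|^2\mid U]\le TP$. User $k$ decodes $W_k$ from its outputs, its channels and $U$. Let $\mathcal C$ be the sum capacity in nats per channel use.

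All upper bounds below also hold for heterogeneous users with path gains at most one, since a receiver can add noise.

### 1.2 Previous work

With perfect transmitter knowledge the capacity is known [1]. Sharif and Hassibi [2] showed that random beamforming attains its $M\log\log K$ growth. Huang and Rao [3] extended this analysis to heterogeneous users and selective feedback. Jindal [4] showed that zero forcing attains the full multiplexing gain with about $(M-1)\log P$ nats per user. The papers [5, 6, 7] optimize particular schemes under feedback constraints. Ravindran and Jindal [7] ask explicitly how an aggregate budget is best spent.

These analyses leave open whether some other scheme does much better. The closest converses for general codes are the following.

* Davoodi and Jafar [8] settled a conjecture of Lapidoth, Shamai and Wigger [9]. They bound the degrees of freedom by $1+\alpha_2+\dots+\alpha_K$, where $\alpha_k$ is the precision exponent of the transmitter's knowledge of user $k$. The bound is *linear* in these exponents. It assumes bounded conditional densities, fixed $K$ and $P\to\infty$.
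* Bayesteh and Khandani [10] find how much feedback is needed to approach the perfect-knowledge capacity when $M$ is fixed and $K\to\infty$. They do not charge for the identities of the reporting users.

I know of no earlier converse that is sublinear in the total feedback uniformly in $M$ and $K$, and of no constant-factor characterization of $\mathcal C$.

### 1.3 New results

**Theorem 1 (square-root law).** For all $M,K,T,P,B$,
$$\mathcal C\le C\Big(\sqrt{BL}+L\min\{T,\,1+\sqrt B\}\Big).$$

In particular, a sum rate $dL$ with $d\ge 2CT$ requires $B\ge c\,d^2L$. So the total feedback $M^2\log P$ used in [4] is necessary, up to a constant, even for a fixed fraction of the full multiplexing gain when $M/T$ is large. Multiuser diversity, dirty-paper coding and interference alignment cannot change this order.

**Theorem 2 (capacity within a constant factor).** Put $s=\min(M,K)$, $\Gamma=M+\log K$, $F=\min\{BP,\sqrt{BP},P\Gamma\}$ and
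$$\mathcal R=L+\min\big\{\sqrt{BL},\ s\log(1+F/s)\big\}.$$
Then
$$c\,\mathcal R\le \mathcal C\le C\min\{T,1+\sqrt L\}\,\mathcal R .$$
The factor $\min\{T,1+\sqrt L\}$ can be omitted when $B\ge T^2L$.

**Theorem 3 (sharp constant).** Let $\kappa=\max_{\sigma>0}\sigma^{-1}\log(1+\sigma^2)=0.8047\ldots$. If $P$ stays bounded and $BP\to\infty$, then, uniformly in $T$,
$$(\kappa-o(1))\sqrt{\frac{BP}{1+P}}\ \le\ \sup_{M,K}\mathcal C\ \le\ (\kappa+o(1))\sqrt{BP}.$$
Random beamforming with threshold feedback achieves the lower bound. It is therefore asymptotically optimal among all schemes as $P\to0$ and $BP\to\infty$.

The lower bounds use standard schemes. The converses are the contribution.

## 2. Reduction to a comparison of two receivers

Let $(W,X)$ take finitely many values, with $X\in\mathbb C^{M\times T}$. An *$r$-antenna observation* is $O_r=(G,GX+Z)$, where $G$ has $r$ independent $\gamma$-distributed rows. For a law $Q$ on $\mathbb C^M$, write
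$$Y_Q=(h,hX+Z),\quad h\sim Q,\qquad \delta=D(Q\|\gamma)<\infty .$$
Each new observation uses fresh channels and noise, independent of everything before it.

We often use the Donsker–Varadhan inequality
$$E_\mu\varphi\le D(\mu\|\nu)+\log E_\nu e^{\varphi}.\tag{DV}$$

**Theorem 4 (comparison).** For every integer $m\ge12$ there is a random integer $N$, with $EN\le Cm$ and law depending only on $m$, such that for all $(W,X)$ and $Q$,
$$I(W;Y_Q)\le I(W;O_N)+C\lambda T\,\frac{\delta}{m}.\tag{1}$$
Here $N$ is independent of $(W,X)$. One may take $\lambda=1$ if $m\ge T$, and $\lambda=1+\log(1+E\|X\|^2/T)$ in all cases.

The receiver $O_N$ does not depend on $Q$, and the error is linear in $\delta$ with no additive constant. These two properties allow us to sum over arbitrarily many users.

**Proof of Theorem 1 from Theorem 4.** Let a virtual receiver observe each block $X_t$ through an independent copy $O^{(t)}$ of the channel $O_N$.

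Fix $k$ and condition on $(U,W_{<k})$. The channels of user $k$ are then independent of $(W_k,X_1,\dots,X_n)$. Define
$$a_t=I\big(W_k;\,Y_{k,\le t},O^{(>t)}\mid h_{k,\le t}\big),\qquad \Xi_t=\big(h_{k,<t},Y_{k,<t},O^{(>t)}\big).$$
Given $h_{k,<t}$, the row $h_{k,t}$ is independent of $(W_k,X_t,\Xi_t)$. The chain rule therefore gives
$$a_t-a_{t-1}=I(W_k;Y_{k,t}\mid h_{k,t},\Xi_t)-I(W_k;O^{(t)}\mid\Xi_t).$$

Apply (1) conditionally on $\Xi_t$, with $Q$ the law of $h_{k,t}$ given $(U,h_{k,<t})$. Its divergence from $\gamma$ is a function of $(U,h_{k,<t})$. Given those variables, Jensen's inequality bounds the mean of $\lambda$ by $\bar\lambda$, where $\bar\lambda=1$ if $m\ge T$ and $\bar\lambda=1+L$ otherwise. The expected divergences sum over $t$ to $I(h_k;U)$. Hence
$$I(W_k;Y_k\mid h_k,U,W_{<k})\le I(W_k;O^{(\le n)}\mid U,W_{<k})+\frac{C\bar\lambda T}{m}I(h_k;U).$$

Now sum over $k$. The channels of different users are independent, so $\sum_kI(h_k;U)\le nB$. The first terms on the right sum to $I(W_1,\dots,W_K;O^{(\le n)}\mid U)$. This is at most $nTL\cdot EN$, because each antenna receives average power at most $P$. Fano's inequality gives
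$$\mathcal C\le C\big(mL+\bar\lambda B/m\big).$$

The choice $m=\lceil\max\{12,T,\sqrt{B/L}\}\rceil$ gives $C(TL+\sqrt{BL})$. The choice $m=\lceil\max\{12,\sqrt{B(1+L)/L}\}\rceil$ gives $C(L+\sqrt{BL}+L\sqrt B)$. ∎

We prove Theorem 4 in two parts. Section 3 shows that the virtual receiver can simulate the user exactly, except with probability $O(\delta/m)$. Section 4 proves (1) with an additive constant, which then has to be paid only on that exceptional event.

## 3. Exact simulation

### 3.1 A hitting lemma

**Lemma 5.** Let $g_0,g_1,\dots$ be independent standard Gaussian vectors in any finite dimension. Let $A$ be a closed set of Gaussian measure $p>0$. Let $N_A$ be the least $j\ge0$ such that $\sum_{i=0}^ja_ig_i\in A$ for some real unit vector $(a_0,\dots,a_j)$. Then
$$EN_A\le C_0\log(1/p)$$
for a universal constant $C_0$.

Klartag and Regev [11] prove related sampling results for subspaces whose dimension is proportional to the ambient one. Here the ambient dimension plays no role. The proof is a growth argument in the style of the Krylov–Safonov ink-spots lemma.

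**Proof.** Call a pair $(x,v)$ *heavy* for a set if, for some $u\in(0,\pi]$, the point $x\cos\theta+v\sin\theta$ lies in the set for more than one fifth of the $\theta\in[-u,u]$. Heaviness is unchanged by $v\mapsto-v$.

*Step 1: the two-dimensional sphere.* Let $\mathcal E\subset S^2$ have normalized area $e$, and let $(x,v,v')$ be a uniform orthonormal frame. We claim that
$$\Pr\{x\notin \mathcal E,\ (x,v)\text{ and }(x,v')\text{ are heavy for }\mathcal E\}\ge c\,e(1-e).\tag{2}$$

Put $\epsilon=10^{-4}$. Call a spherical cap *full* if at most a fraction $\epsilon$ of it lies outside $\mathcal E$. Suppose $x$ lies in a full cap of radius $r\le\pi$, at distance $d$ from its center. Consider the directions $v$ within angle $\pi/3$ of a shortest path to the center. If $d=0$, use any sector of that width.

For these directions the arc $0\le\theta\le r/4$ stays in the cap. If $d\le r/2$, this is the triangle inequality. Otherwise $\theta\le d/2$, so $\tan(\theta/2)\cos d\le\frac12\sin d$. The cosine of the distance to the center is then at least
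$$\cos\theta\cos d+\tfrac12\sin\theta\sin d\ge\cos d .$$

If such a direction is not heavy, its arc spends length at least $r/8$ outside $\mathcal E$. In polar coordinates about $x$, this contributes area at least $1-\cos(r/8)\ge r^2/200$ per unit angle. The cap has area at most $\pi r^2$. So the non-heavy directions in the sector have total angle at most $200\pi\epsilon=\pi/50$.

Counting the opposite sector too, at least a fraction $2/3-1/50>3/5$ of all directions at $x$ are heavy. Given such an $x$, both $v$ and $v'$ are heavy with probability at least $1/5$.

If $e\ge1-\epsilon$, the whole sphere is a full cap and (2) follows. Otherwise, by continuity in the radius, each density point of $\mathcal E$ is the center of a cap with exactly a fraction $\epsilon$ outside $\mathcal E$. Vitali's covering lemma gives disjoint such caps of total normalized area at least $e/25$. The probability in (2) is then at least $\epsilon e/125$.

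*Step 2: transfer to Gaussian space.* For a Gaussian vector $v$, put
$$q(x)=1_{x\notin A}\Pr\nolimits_v\{(x,v)\text{ is heavy for }A\}.$$
Apply (2) to the random set $\mathcal E=\{a\in S^2:a_1g_1+a_2g_2+a_3g_3\in A\}$. An orthonormal frame maps $(g_1,g_2,g_3)$ to three independent Gaussian vectors. Therefore $Eq^2\ge c\,E[e(1-e)]$.

We have $Ee=p$. Let $w_j$ be the squared norm of the degree-$j$ Hermite component of $1_A$. The inner product $\tau$ of two independent uniform points of $S^2$ is uniform on $[-1,1]$, so
$$Ee^2=\sum_jw_jE\tau^j\le p^2+\tfrac13p(1-p).$$
It follows that $Eq^2\ge c_1p(1-p)$ for a universal $c_1>0$.

The law of a Gaussian pair $(x,v)$ is invariant under rotations of the pair. The Hardy–Littlewood weak-type inequality on the circle, with constant $3$, thus gives $Eq\le15p$. Also $Eq\le1-p$. Hence $Eq\le30p(1-p)$.

Put $c_2=c_1/60$. Since $Eq^2\le c_2Eq+\Pr\{q\ge c_2\}$, we obtain $\Pr\{q\ge c_2\}\ge c_1p(1-p)/2$. The set
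$$A^+=\big\{x:\Pr\nolimits_v\{\exists\theta:\ x\cos\theta+v\sin\theta\in A\}\ge c_2\big\}$$
is closed. It contains the disjoint sets $A$ and $\{q\ge c_2\}$. So its measure is at least $p+c_3p(1-p)$, for a universal $c_3\in(0,1]$.

*Step 3: iteration.* Let $A_0=A$ and $A_{j+1}=A_j^+$, with measures $p_j$. From a point $x\in A_{j+1}$, draw fresh vectors $v$ until the circle $x\cos\theta+v\sin\theta$ meets $A_j$, and move to its first point in $A_j$. This takes at most $1/c_2$ draws on average. Starting from $g_0$, the current point is always a unit combination of the vectors drawn so far.

Since $\log(p_{j+1}/p_j)\ge c_3(1-p_j)/2$,
$$EN_A\le\frac1{c_2}\sum_{j\ge0}(1-p_j)\le\frac{2}{c_2c_3}\log\frac1p.\qquad∎$$

### 3.2 A coupling

Let $N_0\ge1$ be geometric, with $\Pr\{N_0>j\}=e^{-j/(C_0m)}$. Then $EN_0\le1+C_0m$. Let $G$ have $N_0$ independent $\gamma$-distributed rows. By Lemma 5 and Jensen's inequality, every closed set $A$ satisfies
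$$\Pr\{aG\in A\text{ for some unit row }a\}\ge Ee^{-N_A/(C_0m)}\ge\gamma(A)^{1/m}.\tag{3}$$

**Lemma 6.** Let $m\ge12$. There is a coupling of $h\sim Q$ with $G$, and a *failure* event of probability $\eta$, with the following properties.

1. Outside failure, $h=aG$ for some unit row $a$.
2. Given failure, $h$ is independent of $G$ and has a law $Q'$ satisfying $\eta\,(m+D(Q'\|\gamma))\le13\delta$.

**Proof.** The property $Q(A)\ge2\gamma(A)^{2/m}$ is preserved by countable disjoint unions. Take a maximal disjoint family of Borel sets that have this property and positive $Q$-measure. Let $S$ be its union. Then $S$ has the property, and every Borel set $A\subset S^c$ satisfies $Q(A)\le2\gamma(A)^{2/m}$.

Put $\eta_1=Q(S)$. If $\eta_1>0$, put $\delta_1=D(Q(\cdot\mid S)\|\gamma)$. Then
$$\delta_1\ge\log\frac1{\gamma(S)}\ge\frac m2\log\frac2{\eta_1}.$$
In particular $\delta_1\ge m/3$ and $\delta_1\ge2(1+\log(1/\eta_1))$. With $f=dQ/d\gamma$,
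$$\delta=\int(f\log f-f+1)\,d\gamma\ge\int_S(f\log f-f)\,d\gamma=\eta_1\Big(\delta_1-\log\frac1{\eta_1}-1\Big)\ge\frac{\eta_1\delta_1}2 .$$
Thus $\eta_1(m+\delta_1)\le8\delta$.

Put $\eta_2=\min\{1,4\delta/m\}$ and $\nu=(1-\eta_2)Q|_{S^c}$. We claim that $\nu(A)\le r:=\gamma(A)^{1/m}$ for all $A\subset S^c$.

If $r\le1/2$, then $Q(A)\le2r^2\le r$. If $r>1/2$ and $Q(A)>r$, data processing and monotonicity of the binary divergence give
$$\delta\ge r\log\frac r{r^m}+(1-r)\log\frac{1-r}{1-r^m}\ge(1-r)\Big(\frac{m-1}2-\log m\Big)\ge\frac{(1-r)m}4 .$$
Then $\nu(A)\le1-\eta_2\le r$. This proves the claim.

We now use Strassen's theorem [12]. Two laws on Polish spaces have a coupling supported on a closed relation if every closed set in the first space has mass at most that of the points related to it.

Complete $\nu$ to a probability law by adding an isolated point, called failure, which is related to every $G$. Relate $h$ to $G$ when $h=aG$ for a unit row $a$. By (3) and the claim, the coupling exists.

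On failure, draw $h$ independently from the normalization $Q'$ of
$$Q-\nu=\eta_2Q+(1-\eta_2)Q|_S.$$
By convexity of divergence,
$$\eta\,(m+D(Q'\|\gamma))\le\eta_2(m+\delta)+8\delta\le13\delta.\qquad∎$$

## 4. Comparison with an additive constant

**Proposition 7.** With $\lambda$ as in Theorem 4,
$$I(W;Y_Q)\le I(W;O_{22m})+CT(\lambda+\delta/m).$$

The plan is to extract from the virtual antennas a summary $V$ of $X$. Given $V$, the user's output has nearly maximal entropy. Learning $W$ can lower that entropy appreciably only if further virtual antennas also detect $W$.

### 4.1 Four lemmas

An *estimate* is a pair $(\hat x,S)$, with $\hat x\in\mathbb C^{M\times T}$ and $S$ a positive definite $T\times T$ matrix. For a random estimate define
$$\Lambda=I+(X-\hat x)^*(X-\hat x),\qquad R=(X-\hat x)S^{-1/2},$$
$$d(X;\hat x,S)=\log\det S+\operatorname{tr}(S^{-1}\Lambda)-T\ \ge0,$$
$$\rho=E\log\frac{\det S}{\det\Lambda},\qquad \xi=E\log\det(I+S^{-1}\Lambda)\ \ge-\rho .$$

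Write $\operatorname{ent}$ for differential entropy. Let $y$ be one received row. Suppose that side information $V$, which includes the channel of that row, determines a row $\hat y$ and a matrix $S$. Comparison with a Gaussian density gives
$$I(X;y\mid V)\le E\log\det S+E\|(y-\hat y)S^{-1/2}\|^2-T.\tag{4}$$
Consequently, if $V$ determines an estimate, then
$$I(X;O_r\mid V)\le r\,E\,d(X;\hat x,S).\tag{5}$$

**Lemma 8 (learning the error covariance).** Suppose $V$ determines an estimate with finite $\rho$ and $\xi$. From $V$ and $2T$ fresh antennas one can compute a matrix $S'$ such that
$$E\log\det S'\le E\log\det\Lambda,\qquad E\operatorname{tr}(S'^{-1}\Lambda)=2T,\qquad I(X;S'\mid V)\le2T\rho+5T\xi .$$

**Proof.** Put $k=2T$, $y=G(X-\hat x)+Z$ and $S'=y^*y/k$. Given $(X,V)$, the $k$ rows of $y$ are independent $\mathcal{CN}(0,\Lambda)$. The first claim is Jensen's inequality. The second follows from the inverse Wishart mean $\Lambda^{-1}/(k-T)$ of $(y^*y)^{-1}$.

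Let $A$ be a standard complex Gaussian $5T\times T$ matrix. For $u\in\mathbb C^{k\times T}$ we have $\det(I+u^*u/k)^{-5T}=Ee^{-\|uA^*\|^2/k}$. Hence
$$\int\det(I+u^*u/k)^{-5T}du=(\pi k)^{kT}E\det(A^*A)^{-k}\le\pi^{kT}.$$
For the last step, $\det(A^*A)$ is a product of $T$ independent Gamma variables with shapes $b>4T$. Each has $(-k)$th moment at most $(b-k)^{-k}\le k^{-k}$.

Use the normalized integrand as a reference density for $u=yS^{-1/2}$. Jensen's inequality gives $\operatorname{ent}(u\mid V)\le kT\log\pi+5T\xi$. Subtract $\operatorname{ent}(u\mid X,V)=kT\log(\pi e)-k\rho$. ∎

The next lemma is an entropic form of the collision counting used for aligned image sets [8].

**Lemma 9 (posterior sampling).** Let $V^\circ=(\hat x^\circ,S^\circ)$ be a random estimate with $S^\circ\succeq I$. Let $H$ have $r$ rows, be independent of $(X,V^\circ)$, and have divergence $\delta_H$ from $\gamma^{\otimes r}$. Put $O=(H,HX+Z)$, and assume
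$$E\|(H(X-\hat x^\circ)+Z)(S^\circ)^{-1/2}\|^2\le rT.$$
Using only $O$, draw $V=(\hat x,S)$ from the conditional law of $V^\circ$ given $O$. Then
$$I(V^\circ;O)\ge I(X;V)+rE\log\det(I+R^*R)-4rT-\delta_H .$$

**Proof.** The pairs $(V,O)$ and $(V^\circ,O)$ have the same law. So $E\|HR+ZS^{-1/2}\|^2\le rT$. Since $S\succeq I$, it follows that $E\|HR\|^2\le4rT$.

By data processing and the independence of $H$ and $X$,
$$I(V^\circ;O)=I(V;O)\ge I(V;X,H)=I(V;X)+I(V,X;H).$$
Finally, (DV) with $\varphi(H)=-\|HR\|^2$ gives
$$I(V,X;H)+\delta_H=E\,D(P_{H\mid V,X}\|\gamma^{\otimes r})\ge rE\log\det(I+R^*R)-4rT.\qquad∎$$

The choice $V^\circ=(X,I)$ is always allowed. For a posterior sample $X'$ of $X$ given $O$, it yields
$$I(X;O)\ge I(X;X')+rE\log\det\big(I+(X-X')^*(X-X')\big)-4rT-\delta_H.\tag{6}$$

**Lemma 10 (upper bound for the user).** Suppose $V$ determines an estimate with $E\operatorname{tr}(S^{-1}\Lambda)\le2T$. From $V$ and $m$ fresh antennas one can compute, with extra randomness, a variable $J$ such that $I(X;J\mid V)\le4mT$ and
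$$I(X;Y_Q\mid V,J)\le E\log\det S+11T+6T\delta/m .$$

**Proof.** The matrix $\Sigma=E\,RR^*$ has trace at most $2T$. Let $\Pi$ project onto its top $\min(m,M)$ eigenvectors. Put
$$y=(G(X-\hat x)+Z)S^{-1/2},\qquad J=\Pi\big(G^*y/m+Z'/\sqrt m\big),$$
where $Z'$ is an independent standard Gaussian $M\times T$ matrix.

Given $(X,V)$, the matrix $G^*y/m$ has mean $R$. By Wick's formula, for every unit row $e$, the conditional mean square of $e(G^*y/m-R)$ is $\operatorname{tr}(S^{-1}\Lambda)/m$. Hence $E\|\Pi G^*y/m\|^2\le4T$. The added noise has variance $1/m$, so $I(X;J\mid V)\le4mT$.

The same computation gives
$$\Sigma':=E(R-J)(R-J)^*\preceq(I-\Pi)\Sigma(I-\Pi)+\frac{3T}m\Pi .$$
So $\operatorname{tr}\Sigma'\le5T$ and $\Sigma'\preceq(3T/m)I$. With $\alpha=m/(6T)$,
$$\log E_\gamma e^{\alpha h\Sigma'h^*}=-\log\det(I-\alpha\Sigma')\le2\alpha\operatorname{tr}\Sigma'.$$
By (DV), $E_Q\,h\Sigma'h^*\le10T+6T\delta/m$. Now apply (4) with $\hat y=h(\hat x+JS^{1/2})$, and use $E\operatorname{tr}S^{-1}\le2T$. ∎

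**Lemma 11 (lower bound for the user).** Let $H$ consist of a row $h\sim Q$ and $m-1$ independent $\gamma$-distributed rows. Put $Y^+=(H,HX+Z)$. Then
$$m\,I(X;Y_Q)\ge I(X;Y^+)-2T(\delta+m).$$

**Proof.** We hide $h$ among the other rows and resample it from the posterior, a device borrowed from [13].

Multiply $H$ on the left by an independent Haar unitary matrix to get $\tilde H$. Then $h=a\tilde H$ for a unit row $a\in\mathbb C^m$. Let $\sigma$ be the uniform law on such rows, and let $f=dQ/d\gamma$. The pair $(a,\tilde H)$ has density $f(a\tilde H)$ with respect to $\sigma\otimes\gamma^{\otimes m}$. So the conditional law $\mu$ of $a$ given $\tilde H$ satisfies $E\,D(\mu\|\sigma)\le\delta$.

Given $\tilde H$, draw the rows $a_1,\dots,a_m$ of a matrix $A$ independently from $\mu$. Each $a_i\tilde H$ has law $Q$. Put $y=\tilde HX+Z$. Conditionally on $(\tilde H,A)$,
$$\operatorname{ent}(y)+T\log|\det A|^2=\operatorname{ent}(Ay)\le\sum_i\operatorname{ent}(a_iy).$$
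Each $a_iZ$ is standard noise. Therefore
$$I(X;Y^+)\le mI(X;Y_Q)-T\,E\log|\det A|^2.$$

Let $E_j$ be the span of $a_1,\dots,a_j$, and put $\phi(b)=\prod_{j=1}^{m-1}\operatorname{dist}^2(b,E_j)$. By Gram–Schmidt, $E\log|\det A|^2=E\log\phi(b)$, where $b\sim\mu$ is a further independent sample.

If instead $b\sim\sigma$, the factors of $\phi(b)$ are distributed as the order statistics of $m-1$ independent uniform variables on $[0,1]$. So $E_\sigma\phi^{-1/2}=2^{m-1}$. By (DV),
$$-E\log|\det A|^2\le2\delta+2(m-1)\log2.\qquad∎$$

### 4.2 Proof of Proposition 7

For the general value of $\lambda$, apply Lemma 10 with $V$ constant, $\hat x=0$ and $S=(1+E\|X\|^2/T)I$. The inequality $I(W;Y_Q)\le I(W;J)+I(X;Y_Q\mid J)$ then gives the claim.

It remains to prove the claim with $\lambda=1$ when $m\ge T$. Put $r=m+2T$ and $w=m+4T$.

*Step 1: a nearly optimal description.* Let
$$\Psi=\inf\{I(X;\hat x,S)+w\,E\,d(X;\hat x,S)\},$$
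where the infimum is over random estimates. Choose $V^\circ=(\hat x^\circ,S^\circ)$ within $1$ of the infimum. Replacing $S^\circ$ by $E[\Lambda\mid V^\circ]$ increases neither term. So we may assume $S^\circ\succeq I$ and $E\operatorname{tr}((S^\circ)^{-1}\Lambda)=T$.

Write $I^\circ=I(X;V^\circ)$ and $\ell=E\log\det S^\circ$. Then $I^\circ+w\ell\le\Psi+1$.

Suppose some $V$ determines an estimate with $E\log\det S=\ell$ and parameters $\rho,\xi$. Using $(\hat x,S')$ from Lemma 8 as a competitor gives
$$\Psi\le I(X;V)+2T\rho+5T\xi+w(\ell-\rho+T).$$
Therefore
$$I(X;V)\ge I^\circ+r\rho-5T\xi-6mT.\tag{7}$$

*Step 2: the virtual receiver imitates it.* Let $V_1=(\hat x,S)$ be a posterior sample of $V^\circ$ given $O_{16m}$. It has the same law as $V^\circ$. Denote its parameters by $\rho_1,\xi_1$. Data processing gives $I(X;V_1)\le I(V^\circ;O_{16m})\le I^\circ$.

Since $S\succeq I$, we have $\xi_1\le E\log\det(I+R^*R)+T$. Lemma 9 and (7) give, respectively,
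$$I^\circ\ge I(X;V_1)+16m(\xi_1-5T),\qquad I(X;V_1)\ge I^\circ-8m\xi_1-6mT.$$
Hence $\xi_1\le11T$. Using (7) again, with $I(X;V_1)\le I^\circ$, gives $\rho_1\le61T$.

Apply Lemma 8 to $V_1$ to obtain $S'$. It satisfies $E\log\det S'\le\ell-\rho_1\le\ell+11T$. Then apply Lemma 10 to $(V_1,S')$, with the estimate $(\hat x,S')$, to obtain $J$. The summary $V=(V_1,S',J)$ uses at most $19m$ antennas, and
$$I(X;V)\le I^\circ+CmT,\qquad I(X;Y_Q\mid V)\le\ell+CT(1+\delta/m).\tag{8}$$

From now on, $(\hat x,S)$ denotes the estimate $V_1$. Suppose $(X',V)$ has the same law as $(X,V)$, and let $\rho',\xi'$ be the parameters of the estimate $(X',S)$. Put $R'=(X'-\hat x)S^{-1/2}$. Then
$$I+S^{-1}+(R-R')^*(R-R')\preceq2(I+R^*R+R'^*R').$$
For positive semidefinite matrices, $\det(I+A_1+A_2)\le\det(I+A_1)\det(I+A_2)$. Thus
$$\xi'\le T+2\xi_1\le23T.\tag{9}$$

*Step 3: given $V$, new antennas have nearly full entropy.* Take a fresh $O_r$, and let $X'$ be a posterior sample of $X$ given $(V,O_r)$. Conditionally on $V$, (6) gives
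$$I(X;O_r\mid V)\ge I(X;X'\mid V)+r(\ell-\rho')-4rT.$$
Apply (7) to $(V,X')$ with the estimate $(X',S)$. By (8) and (9), $I(X;X'\mid V)\ge r\rho'-CmT$. The terms in $\rho'$ cancel, so
$$I(X;O_r\mid V)\ge r\ell-CmT.\tag{10}$$

*Step 4: conditioning on the message.* Let $X''$ be a posterior sample of $X$ given $(V,W,Y^+)$. Let $\rho''$ belong to the estimate $(X'',S)$, and put $i=I(X;X''\mid V,W)$. By (6),
$$I(X;Y^+\mid V,W)\ge i+m(\ell-\rho'')-4mT-\delta .$$

In the other direction, reveal $X''$ and then the covariance matrix supplied by Lemma 8. By (5) and (9),
$$I(X;O_r\mid V,W)\le i+2T\rho''+CT^2+r(\ell-\rho''+T)\le i+r\ell-m\rho''+CmT.$$

Subtract these two inequalities. Then use (10) and the identity
$$I(W;O_r\mid V)=I(X;O_r\mid V)-I(X;O_r\mid V,W).$$
The result is
$$I(X;Y^+\mid V,W)\ge m\ell-I(W;O_r\mid V)-CmT-\delta .$$
Lemma 11, applied conditionally on $(V,W)$, now gives
$$I(X;Y_Q\mid V,W)\ge\ell-\tfrac1mI(W;O_r\mid V)-CT(1+\delta/m).$$

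Combining this with (8),
$$\begin{aligned}I(W;Y_Q)&\le I(W;V)+I(X;Y_Q\mid V)-I(X;Y_Q\mid V,W)\\&\le I(W;V,O_r)+CT(1+\delta/m).\end{aligned}$$
The pair $(V,O_r)$ is a randomized function of the observations of at most $22m$ antennas. ∎

### 4.3 Proof of Theorem 4

Take $N=N_0+22m$ and use the coupling of Lemma 6, independently of $(W,X)$. Fix its outcome and put $y=GX+Z$.

Outside failure, $ay$ is a copy of the user's output, because $\|a\|=1$. So the user's information about $W$ is at most $I(W;y)$.

On failure, give $y$ to the user. Since $h\sim Q'$ is then independent of $G$, we may apply Proposition 7 conditionally on $y$. Averaged over $h$, the user's information is at most
$$I(W;y)+I(W;O_{22m}\mid y)+CT\big(\lambda+D(Q'\|\gamma)/m\big).$$
Here Jensen's inequality bounds the mean of the conditional value of $\lambda$ by $\lambda$.

Averaging over the coupling gives
$$I(W;Y_Q)\le I(W;O_N)+\frac{C\lambda T}m\,\eta\,\big(m+D(Q'\|\gamma)\big).$$
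Lemma 6 now gives (1). This also completes the proof of Theorem 1. ∎

## 5. Two further upper bounds

**Proposition 12.** For $0<\theta<1$, put $z=\sqrt{BP/\theta}$. Then
$$\mathcal C\le\log\Big(1+\frac P{1-\theta}\Big)+\min\big\{\kappa z,\ z^2,\ 2s\log(1+z/s)\big\}.\tag{11}$$
Moreover,
$$\mathcal C\le s\log(1+2P\Gamma/s).\tag{12}$$

**Proof.** We combine Sato's cooperation argument [14] with Talagrand's transport inequality [15]. Transport inequalities were used for interference-channel converses in [16]. Talagrand's inequality says that a law at divergence $D$ from a standard complex Gaussian law can be coupled to it with mean squared distance at most $D$.

Condition on $U=u$, and let $D_k(u)$ be the divergence of the law of $h_k$ from $\gamma^{\otimes n}$. Each user's error probability depends only on the law of its own channels and noise. We may therefore couple all users to a single $g\sim\gamma^{\otimes n}$, with $E\|h_k-g\|^2\le D_k(u)$. We may also take the noises to be $\sqrt{1-\theta}\,Z_0+\sqrt\theta\,Z'_k$, with independent standard $Z_0,Z'_1,\dots,Z'_K$.

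Let $\Delta_t$ have rows $h_{k,t}-g_t$. Consider a receiver that knows all the coupled channels and observes
$$g_tX_t+\sqrt{1-\theta}\,Z_{0,t}\qquad\text{and}\qquad\Delta_tX_t+\sqrt\theta\,Z'_t.$$
It can form every user's output.

The first observation carries at most $\log(1+P/(1-\theta))$ nats per use. The second carries at most $E\sum_{i\le s}\log(1+\sigma_i^2)$. Here the $\sigma_i$ are the singular values of $\Delta_t\Sigma_t^{1/2}/\sqrt\theta$, with $\Sigma_t=E[X_tX_t^*\mid U=u]/T$.

By Cauchy–Schwarz, $\sum_i\sigma_i\le z_t:=\|\Delta_t\|\sqrt{P/\theta}$. So $\sum_i\log(1+\sigma_i^2)$ is at most each of $\kappa z_t$, $z_t^2$ and $2s\log(1+z_t/s)$. The mean of $z_t^2$, averaged over $t$ and $u$, is at most $z^2$. Jensen's and Fano's inequalities give (11).

For (12), return to the original channels and put $b_t=\max_k\|h_{k,t}\|^2$. Since $Ee^{\|h\|^2/2}=2^M$, we have $Eb_t\le2\Gamma$. Project $X_t$ onto the $s$-dimensional space spanned by the $h_{k,t}^*$, multiply by $\sqrt{b_t}$, and add unit noise. Each user's output can be simulated from this observation. It carries at most $E\,s\log(1+b_tP/s)$ nats per use. Jensen's inequality finishes the proof. ∎

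## 6. Achievability, and proofs of Theorems 2 and 3

We use Gaussian codebooks and treat interference as noise. Serving one user without feedback gives $\mathcal C\ge L/e$. Using a scheme in only a fraction of the blocks scales its rate and its feedback equally. So constant factors in the feedback cost affect only the constant in the rate.

### 6.1 Two standard schemes

**Zero forcing** (compare [4]). Take $j\le K$ users and $g$ antennas, with $2j-1\le g\le M$. Each user quantizes its real channel coordinates with step $(1+P)^{-1/2}$. The total entropy is at most $Cjg(1+L)$.

Let $\hat h_k$ be the conditional mean of $h_k$ given the feedback. Conditionally, the errors are independent and centered, with variance at most $1/(2(1+P))$ per complex entry. Let $\Pi_k$ project onto a subspace of dimension $d=g-j+1\ge g/2$ annihilated by the other users' estimates and chosen from those estimates alone. Send power $P/j$ along $\Pi_k\hat h_k^*$. Noise and estimation error then have total variance at most $2$ and are uncorrelated with the desired symbol.

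The gain $\|\hat h_k\Pi_k\|^2$ has mean at least $d/2$. By Jensen's inequality, its second moment is at most $d(d+1)$. By the Paley–Zygmund inequality, it is at least $d/4$ with probability at least $1/32$. The sum rate is therefore at least
$$\frac j{32}\log\Big(1+\frac{Pg}{16j}\Big).\tag{13}$$

**Random beamforming with selective feedback** (compare [2, 10]). Take $j$ orthonormal beams, each with power $P/j$. Assign to each beam its own group of $\lceil be^g\rceil$ users. In each group, the first user whose squared gain on that beam is at least $g$ reports its index and is served.

The feedback is at most $j\log(\lceil be^g\rceil+1)$. The selection is independent of the gains on the other beams. So Jensen's inequality gives a sum rate of at least
$$(1-e^{-b})\,j\log\Big(1+\frac{Pg}{j(1+P)}\Big).\tag{14}$$

### 6.2 Proof of Theorem 3

The upper bound follows from (11), letting $\theta\to1$ slowly.

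For the lower bound, let $\sigma_0$ attain $\kappa$, and put $P'=P/(1+P)$. Take $j=\lceil\sqrt{BP'}/\sigma_0\rceil$. Define $g$ by $j(g+\log g+2)=B$, and put $b=g$. Then $g\to\infty$, the feedback is at most $B$, and $P'g/j\to\sigma_0^2$. So (14) is $(\kappa-o(1))\sqrt{BP'}$. ∎

*Remark.* For $P\ge1$, let a user qualify when its own squared gain is at least $j$ and each other squared beam gain is at most $1/P$. This has probability at least $(2eP)^{-j}$ and guarantees SINR at least $P/2$. Groups of $\lceil(2eP)^j\rceil$ users give rate $cjL$ with feedback $Cj^2L$. Thus, for fixed $T$, random beamforming also attains the order in Theorem 1 at high SNR, though it uses exponentially many users to do so.

### 6.3 Proof of Theorem 2

**Upper bound.** Inequality (11) with $\theta=1/2$, together with (12), gives
$$\mathcal C\le C\big(L+s\log(1+F/s)\big).$$
In the case $F=BP$ we use that then $F\le1$.

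Theorem 1 gives $\mathcal C\le C\min\{T,1+\sqrt L\}(L+\sqrt{BL})$. If $B\ge T^2L$, it gives $\mathcal C\le C\sqrt{BL}$. These bounds prove the upper estimates.

**Lower bound.** We first show that for $P\le1$ and real numbers $1\le j\le s$ and $j\le g\le\Gamma$,
$$\text{feedback }Cjg\text{ suffices for sum rate }c\,j\log(1+Pg/j).\tag{15}$$
If $\log K\le3M$, use (13) with $\lceil j/2\rceil$ users and $\min(M,\lceil g\rceil)\ge g/4$ antennas. Otherwise use (14) with $\lfloor j\rfloor$ beams, $b=1$ and threshold $g/4\le\frac13\log K$. This needs at most $2MK^{1/3}\le K$ users.

*Case $P<1$.* If $B\le1$, then $\mathcal R\le CL$ and one user suffices. Otherwise take $g=F/P$ and $j=\min\{s,\max(1,F)\}$. Then $j\le g\le\Gamma$ and $jg\le\max\{F/P,F^2/P\}\le B$.

By (15) we achieve $c\,j\log(1+F/j)$. This is at least a constant times $s\log(1+F/s)$, because either $j=s$ or $j\ge F$.

*Case $P\ge1$.* If $B\le L$, one user suffices. For real $1\le j\le s$, (13) with $\lceil j/2\rceil$ users and $\lceil j\rceil$ antennas gives rate $cjL$ with feedback $Cj^2L$. If $L<B\le s^2L$, the choice $j=\sqrt{B/L}$ gives $c\sqrt{BL}$.

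If $B>s^2L$, the choice $j=s$ gives $csL$. Alternatively, apply (15) at power $1$, with $j=s$ and $g=\min\{\Gamma,\max(s,B/s)\}$. This gives $c\,s\log(1+g/s)$. Since $F\le Pg$,
$$s\log(1+F/s)\le sL+s\log(1+g/s).$$
So the better of these two schemes suffices. ∎

## 7. Scope

The constants in Theorems 1 and 2 are large, and I have not optimized them. The feedback concerns channel states; feedback of received signals is not covered. When $T$ and $P$ both grow and $B<T^2L$, a gap of at most a constant times $\min\{T,1+\sqrt L\}$ remains. I do not know whether it can be removed.
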